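\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{\bf The extreme chromatic numbers of\\ segment disjointness graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a set $P$ of $n$ points in general position in the plane, let $D(P)$ be the graph on the segments spanned by $P$ in which adjacency means disjointness. Fabila-Monroy, Jonsson, Valtr and Wood~[2018] computed its chromatic number for points in convex position. We show that their value is a lower bound for every $P$, as conjectured by Fabila-Monroy, Hidalgo-Toscano, Lea\~nos and Lomel\'i-Haro~[2020]. We also find the second-order term of the largest possible value:
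$$\min_P\chi(D(P))=n-\left\lfloor\sqrt{2n+\tfrac14}-\tfrac12\right\rfloor,\qquad
\max_P\chi(D(P))=n-(1+o(1))\sqrt{2\log_2n}.$$
\end{abstract}

\section{Introduction}

In what follows, $P$ is a set of $n$ points in the plane with no three on a line, and an \emph{edge} is a closed segment joining two of them. The \emph{segment disjointness graph} $D(P)$ has a vertex for each edge, and two vertices are adjacent when their edges do not meet. Araujo, Dumitrescu, Hurtado, Noy and Urrutia~\cite{ADHNU} began the study of its chromatic number. For $P$ in convex position, their estimates and those of Dujmovi\'c and Wood~\cite{DW} were superseded by the formula
\begin{equation}\label{convex}
\chi(D(P))=n-\kappa(n),\qquad\text{where }\kappa(n):=\left\lfloor\sqrt{2n+\tfrac14}-\tfrac12\right\rfloor,
\end{equation}
of Fabila-Monroy, Jonsson, Valtr and Wood~\cite{FJVW}. Here $\kappa(n)$ is the largest integer $t$ with $\binom{t+1}{2}\leq n$.

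For arbitrary $P$, a colour class has at most $n$ edges, so $\chi(D(P))\geq\frac12(n-1)$. We know of no earlier bound with a better leading coefficient. Fabila-Monroy, Hidalgo-Toscano, Lea\~nos and Lomel\'i-Haro~\cite{FHLL} computed $\chi(D(P))$ for double chains, and conjectured that no point set needs fewer colours than a convex one. Our first result confirms this.

\begin{theorem}\label{min}
Every set $P$ of $n$ points in general position satisfies
$$\chi(D(P))\geq n-\left\lfloor\sqrt{2n+\tfrac14}-\tfrac12\right\rfloor.$$
Equality holds whenever $P$ contains $\binom{\kappa(n)+1}{2}$ points in convex position.
\end{theorem}

In the terminology of \cite{DW}, the geometric antithickness of $K_n$ is therefore exactly $n-\kappa(n)$.

At the other extreme, let $d(n)$ be the maximum of $\chi(D(P))$ over all $n$-point sets. Araujo et al.~\cite{ADHNU} showed that
$$5\lfloor\tfrac n7\rfloor\leq d(n)\leq n+\tfrac12-\tfrac12\lfloor\log\log n\rfloor,$$
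and in \cite{FHLL} this was sharpened to
$$n-\sqrt n\leq d(n)\leq n-\sqrt{\log_2n}+O(1).$$
Garc\'ia-Davila, Lea\~nos, Lomel\'i-Haro and R\'ios-Castro~\cite{GLLR} proved that $d(n)=n-2$ precisely for $3\leq n\leq16$, and asked for the value of $d(n)$ in general. Our second result answers this asymptotically.

\begin{theorem}\label{max}
$$n-\sqrt{2\log_2n}-O(1)\;\leq\;d(n)\;\leq\;n-\sqrt{2\log_2n}+O(\sqrt{\log\log n}).$$
\end{theorem}

The new content of both theorems is the lower bound. For Theorem~\ref{min}, we turn a colouring with $k$ colours into a matrix of rank $k$ whose off-diagonal entries vary independently, and then count parameters. This is done in Section~\ref{all}. For Theorem~\ref{max}, we refine the count on the point sets of Erd\H{o}s and Szekeres, where most colour classes have fewer parameters available. This is done in Section~\ref{hard}. The upper bounds follow from known results, as explained in Section~\ref{upper}.

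\section{Proof of Lower Bound for Every Point Set}\label{all}

A \emph{thrackle} is a set of pairwise intersecting edges, that is, an independent set of $D(P)$. Call $S\subseteq P$ \emph{separating} if each edge with both ends in $S$ is disjoint from each edge with both ends in $P\setminus S$. Let $c_S\in\R^{\binom P2}$ be the vector with $c_S(ij)=1$ if exactly one of $i,j$ is in $S$, and $c_S(ij)=0$ otherwise. The next lemma uses an identity of a kind familiar from combinatorial integral geometry~\cite{Amb}.

\begin{lemma}\label{span}
The vectors $c_S$ of the separating sets span $\R^{\binom P2}$.
\end{lemma}

\begin{proof}
Fix an edge $ij$, and let $A$ be the set of points of $P$ strictly on one side of the line through $i$ and $j$. The sets $A$, $A\cup\{i\}$, $A\cup\{j\}$ and $A\cup\{i,j\}$ are all separating. The vector
$$c_{A\cup\{i\}}+c_{A\cup\{j\}}-c_A-c_{A\cup\{i,j\}}$$
equals $2$ on $ij$ and $0$ on every other edge.
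\end{proof}

Both of our lower bounds rest on the following lemma. The second half of its proof is the tropical method for bounding the dimension of a secant variety, due to Draisma~\cite{Draisma}. Cartwright and Chan~\cite{CC} studied the map $\Phi$ below, without the sets $E_t$, under the name \emph{star tree rank}. For convex position, thrackles were related to the corresponding toric variety by De Loera, Sturmfels and Thomas~\cite{DST}; see also \cite{SS} on colourings and secant varieties. What we add is the first half of the proof, which applies to any point set.

\begin{lemma}\label{jacobian}
Let $T_1,\dots,T_k$ be thrackles with union $E$, and let $E_t\supseteq T_t$ be sets of edges. Define $F:\R^{P\times[k]}\to\R^E$ by
$$F(X)_{ij}:=\sum_{t:\,ij\in E_t}X_{it}X_{jt}.$$
Then the Jacobian of $F$ has rank $|E|$ at some point.
\end{lemma}

\begin{proof}
Define $\Phi:\R^{P\times[k]}\to\R^E$ by $\Phi(r)_{ij}:=\min\{r_{it}+r_{jt}:ij\in E_t\}$. We first show that the image of $\Phi$ has nonempty interior.

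Let $S$ be separating. Since $T_t$ is a thrackle, one of $S$ and $P\setminus S$ contains no edge of $T_t$. Let $r^S_{it}:=1$ for the points $i$ of such a set, and $r^S_{it}:=0$ for the others. Then $r^S_{it}+r^S_{jt}\geq c_S(ij)$ for every edge $ij$, with equality when $ij\in T_t$. Hence, for all weights $\omega_S\geq0$, the image of $\sum_S\omega_Sr^S$ under $\Phi$ is the restriction of $\sum_S\omega_Sc_S$ to $E$. By Lemma~\ref{span}, these restrictions form a cone with nonempty interior.

The hyperplanes $r_{is}+r_{js}=r_{it}+r_{jt}$, for $ij\in E$ and $s\neq t$, cut the domain into finitely many open chambers. On the closure of each chamber, $\Phi$ agrees with a linear map. Finitely many proper subspaces cannot cover an open set, so for some chamber this linear map $\Lambda$ is surjective. Choose $r$ in that chamber. Each minimum defining $\Phi(r)$ is then attained once only.

Evaluate the Jacobian of $F$ at $X_{it}=\varepsilon^{r_{it}}$, where $\varepsilon>0$. Multiply column $(i,t)$ by $X_{it}$, and divide row $ij$ by $\varepsilon^{\Phi(r)_{ij}}$. The nonzero entries of row $ij$ are now in columns $(i,t)$ and $(j,t)$ with $ij\in E_t$, and equal $\varepsilon^{r_{it}+r_{jt}-\Phi(r)_{ij}}$. As $\varepsilon\to0$, this matrix tends to the matrix of $\Lambda$. So it has rank $|E|$ for small $\varepsilon$.
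\end{proof}

Note that if the Jacobian of a polynomial map has full row rank somewhere, then it does so on a dense open set.

\begin{theorem}\label{union}
If $P$ is a set of $n$ points in general position and $k\leq n$, then any $k$ thrackles on $P$ together contain at most $kn-\binom k2$ edges.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{jacobian} with every $E_t$ equal to the set of all edges, so that $F(X)_{ij}=(XX^{\mathsf T})_{ij}$. Choose $X$ of rank $k$ at which the Jacobian has rank $|E|$. If $Z$ is a skew-symmetric $k\times k$ matrix, then $(XZ)X^{\mathsf T}+X(XZ)^{\mathsf T}=0$, so $XZ$ lies in the kernel of the Jacobian. The map $Z\mapsto XZ$ is injective, so the kernel has dimension at least $\binom k2$.
\end{proof}

For convex position, Theorem~\ref{union} was proved in \cite{FJVW} by a different method, with an example showing that it is tight for $n>2k$. In that range, $kn-\binom k2$ is thus the maximum number of edges in an $n$-vertex graph of geometric antithickness at most $k$. The parameter count in the proof is the classical one from factor analysis; see \cite{DSS}.

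Straightness was used only in Lemma~\ref{span}. Aichholzer, Orthaber and Vogtenhuber~\cite{AOV} call a simple drawing \emph{separable} if each edge $ij$ lies on a simple closed curve that contains no other vertex and meets each other edge at most once, in a crossing or a common end. In such a drawing of $K_n$, take $A$ to be the set of vertices inside the curve. An edge other than $ij$ with both ends in $A\cup\{i,j\}$ stays inside the curve, apart from a possible end at $i$ or $j$, and likewise for the outside. So the four sets in Lemma~\ref{span} are again separating. Hence Theorem~\ref{union} and the lower bound in Theorem~\ref{min} hold for all separable drawings of $K_n$, which include the pseudospherical and $2$-page book drawings.

\begin{proof}[Proof of Lower Bound in Theorem~\ref{min}]
Let $k:=\chi(D(P))$. Colouring with stars shows that $k\leq n-1$. Theorem~\ref{union} gives $\binom n2\leq kn-\binom k2$, which rearranges to $\binom{n-k+1}{2}\leq n$. Thus $n-k\leq\kappa(n)$.
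\end{proof}

\section{Proof of Lower Bound for the Maximum}\label{hard}

Define the \emph{deficiency} $\delta(P):=|P|-\chi(D(P))$, which is at least $1$. We seek point sets of small deficiency.

Following \cite{BKLP}, a set is \emph{decomposable} if it is a single point, or is the union of decomposable sets $A$ and $B$ such that $A$ is to the left of $B$, the set $B$ is above every line through two points of $A$, and $A$ is below every line through two points of $B$. We write $A|B$ for such a union. A decomposable set $P$ comes with a binary tree, whose nodes we call \emph{blocks}. A block $R=A|B$ has left child $A$ and right child $B$.

Order the points from left to right. Let $R^<$ and $R^>$ be the sets of points to the left and to the right of a block $R$. Every line through two points of $R$ passes above $R^<$ and below $R^>$. A half-turn of the plane preserves decomposability and exchanges left with right; this is the symmetry we appeal to below.

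Let $h(P)$ be the maximum number of left steps on a root-to-leaf path, plus the maximum number of right steps on a root-to-leaf path. Every nonempty $Q\subseteq P$ is decomposable, with the induced tree, and $h(Q)\leq h(P)$.

\begin{theorem}\label{decomp}
If $P$ is decomposable and $\delta=\delta(P)$, then $\delta(\delta-5)\leq2h(P)$.
\end{theorem}

The count in Section~\ref{all} says that $\binom\delta2$ is at most the number of colours. We show that, on average, all but about $h(P)$ of the colours can be discounted. The next lemma contains all the geometry that we need.

\begin{lemma}\label{geometry}
Let $R$ be a block.
\begin{itemize}
\item[(a)] An edge with both ends in $R$ is disjoint from every edge with no end in $R$.
\item[(b)] If a thrackle has edges from $R$ to both $R^<$ and $R^>$, then all of its edges with an end in $R$ share one point of $R$.
\item[(c)] If $R=A|B$, and $a,a'\in A$, $b\in B$, $z\in R^>$, then $ab$ meets $a'z$ if and only if $a\leq a'$.
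\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $ij$ have no end in $R$. If $i$ and $j$ are on the same side of $R$, then a vertical line separates them from $R$. Otherwise, say $i\in R^<$ and $j\in R^>$. Some block contains $R$ and exactly one of $i,j$, and by symmetry it contains $i$. For each $a\in R$, the point $j$ is above the line $ia$, so $a$ is below the line $ij$.

(b) Let $ia$ and $bj$ be edges of the thrackle with $i\in R^<$, $a,b\in R$ and $j\in R^>$. If $a\neq b$, then $i$ and $j$ are on opposite sides of the line $ab$, and the two edges are disjoint. So all edges of the thrackle leaving $R$ have the same end $b\in R$. If an edge $e$ within $R$ avoids $b$, then $b$ is above or below the line through $e$. Accordingly $bj$ or $ib$ is disjoint from $e$, so $e$ is not in the thrackle.

(c) If $a\neq a'$, then the four points lie on the graph of a convex function. The only crossing is between the edge joining the first and third points and the edge joining the second and fourth.
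\end{proof}

Call $P$ \emph{critical} if $\delta(Q)<\delta(P)$ for every nonempty $Q\subsetneq P$. Until the proof of Theorem~\ref{decomp}, assume that $P$ is decomposable and critical with $n\geq2$. Put $\delta:=\delta(P)$ and $k:=n-\delta$. A \emph{class} is a colour class of a $k$-colouring of $D(P)$. A set $S\subseteq P$ \emph{covers} a class if each edge of the class has an end in $S$. The following lemma extends the deletion of stars used in \cite{FHLL}.

\begin{lemma}\label{cover}
Every nonempty $S\subseteq P$ covers fewer than $|S|$ classes. In particular, no class is a star.
\end{lemma}

\begin{proof}
For $S=P$, this says that $k<n$. Otherwise, if $S$ covers $m$ classes, then $k-m$ colours suffice for $D(P\setminus S)$. Hence $\delta>\delta(P\setminus S)\geq\delta-|S|+m$.
\end{proof}

By Lemma~\ref{geometry}(a), each class $T$ has a unique minimal block $R=A|B$ containing one of its edges, and $R$ covers $T$. Call $R$ the \emph{root} of $T$. Since $T$ is not a star, Lemma~\ref{geometry}(b) shows that $T$ has no end in $R^<$ or no end in $R^>$. Call $T$ \emph{rightward} in the first case and \emph{leftward} in the second, choosing arbitrarily if both hold.

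A rightward class is \emph{hinged} if it has an edge from $B$ to $R^>$, and \emph{plain} otherwise. If it is hinged, then Lemma~\ref{geometry}(b), applied to $B$, shows that it uses exactly one point $b$ of $B$, its \emph{hinge}. Leftward classes are treated symmetrically, with hinge $a\in A$. We give each class a block $H$, its \emph{home}, and sets $I_T$ and $J_T$ as follows:
$$\begin{array}{l|c|c|c|l}
&H&I_T&J_T&|I_T|+|J_T|-1\\\hline
\text{rightward, plain}&A&A&A^>&n-|H^<|-1\\
\text{rightward, hinged}&R&A\cup\{b\}&\{b\}\cup R^>&n-|H^<|-(|B|-1)\\
\text{leftward, plain}&B&B^<&B&n-|H^>|-1\\
\text{leftward, hinged}&R&R^<\cup\{a\}&\{a\}\cup B&n-|H^>|-(|A|-1)
\end{array}$$
Every edge of $T$ has its left end in $I_T$ and its right end in $J_T$. A rightward class has $I_T\subseteq H$ and $H^>\subseteq J_T$, and a leftward class has $J_T\subseteq H$ and $H^<\subseteq I_T$. In particular, each class is covered by its home. No class has home $P$.

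For a block $R$, let $u_R$, $v_R$ and $p_R$ be the numbers of rightward hinged, leftward hinged and plain classes with home $R$.

\begin{lemma}\label{hinges}
The colouring can be chosen so that $u_R\leq|B|$ and $v_R\leq|A|$ for every block $R=A|B$.
\end{lemma}

\begin{proof}
Choose a $k$-colouring that maximises the sum of the sizes of the roots. Suppose that two rightward hinged classes $T$ and $T'$ with root $R$ have the same hinge $b$. Let $a$ be the rightmost point of $A$ with $ab\in T\cup T'$, and say $ab\in T$. Move all edges of $T'$ between $A$ and $b$ into $T$.

An edge of $T$ that avoids $b$ has the form $a'z$ with $a'\in A$ and $z\in R^>$. It meets $ab$, so by Lemma~\ref{geometry}(c) it meets all the moved edges. Thus $T$ is still a thrackle, with root $R$. The class $T'$ is still nonempty and covered by $R$, but now has no edge within $R$. So its root has grown, which is a contradiction. The leftward case is symmetric.
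\end{proof}

Fix such a colouring. Let $\CC(R)$ be the set of classes whose home is contained in $R$. Put $k_R:=|\CC(R)|$ and $f_R:=|R|-k_R$. Then $f_P=\delta$, and $f_R\geq1$ by Lemma~\ref{cover}. For $R=A|B$,
\begin{equation}\label{f}
f_R=f_A+f_B-u_R-v_R-p_R.
\end{equation}

Next define sets of classes $\XX(R)$ and $\YY(R)$ from the top down, starting with $\XX(P)=\YY(P)=\emptyset$. For $R=A|B$, put $\XX(A):=\XX(R)$ and $\YY(B):=\YY(R)$, and:
\begin{itemize}
\item obtain $\XX(B)$ from $\XX(R)$ by adding $\CC(A)$, the leftward hinged classes with home $R$, and the plain classes with home $B$;
\item obtain $\YY(A)$ from $\YY(R)$ by adding $\CC(B)$, the rightward hinged classes with home $R$, and the plain classes with home $A$.
\end{itemize}
Put $x_R:=|R^<|-|\XX(R)|$ and $y_R:=|R^>|-|\YY(R)|$. Then
\begin{equation}\label{xy}
x_A=x_R,\quad x_B=x_R+f_A-v_R-p_B,\quad y_B=y_R,\quad y_A=y_R+f_B-u_R-p_A.
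\end{equation}
By induction, each $T\in\XX(R)$ has $I_T\subseteq R^<$, and so is covered by $R^<$. By Lemma~\ref{cover}, $x_R\geq1$ unless $R^<$ is empty, in which case $x_R=0$. The same holds for $y_R$ and $R^>$.

The \emph{weight} of a class with home $H$ is $x_H$ if it is rightward and $y_H$ if it is leftward, reduced by $1$ if it is hinged. For $R=A|B$, put
$$\lambda_R:=u_R(f_B-1)+v_R(f_A-1)-\tbinom{u_R+v_R}{2}.$$
Let $W(R)$ be the total weight of $\CC(R)$ plus the sum of $\lambda_{R'}$ over all blocks $R'\subseteq R$ with at least two points.

Call two distinct classes \emph{linked} if they can be named $T,T'$ so that $I_T\subseteq I_{T'}$ and $J_{T'}\subseteq J_T$. Linked pairs play the part that common edges of thrackles play in \cite{FJVW}.

\begin{lemma}\label{count}
$\binom\delta2\leq-W(P)$.
\end{lemma}

\begin{proof}
Let $L$ be the number of linked pairs. We first show that
\begin{equation}\label{parameters}
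\tbinom n2\leq\sum_T(|I_T|+|J_T|-1)-L.
\end{equation}
Consider the space of pairs $(U,V)$ of matrices, with rows indexed by points and columns by classes, in which column $T$ of $U$ is supported on $I_T$ and column $T$ of $V$ on $J_T$. Let $G(U,V)$ list the entries $(UV^{\mathsf T})_{ij}$ with $i<j$. Apply Lemma~\ref{jacobian} with $E_T:=\{ij:i<j,\ i\in I_T,\ j\in J_T\}$. The resulting map $F$ is $G$ composed with a linear map. So the Jacobian of $G$ has rank $\binom n2$ on a dense open set.

Any $m\geq1$ classes are covered by the union of their sets $I_T$, so this union has more than $m$ points. By Hall's theorem, $U$ has rank $k$ on a dense open set. Choose $(U,V)$ with both properties. Let $Z$ be a $k\times k$ matrix with $Z_{TT'}=0$ unless $I_T\subseteq I_{T'}$ and $J_{T'}\subseteq J_T$. Then $(UZ,-VZ^{\mathsf T})$ has the permitted supports and lies in the kernel of the Jacobian. These matrices $Z$ form a space of dimension at least $k+L$, and $Z\mapsto UZ$ is injective. This proves \eqref{parameters}.

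We now bound the number of unlinked pairs. \emph{Mark} the following pairs:
\begin{itemize}
\item a rightward class with home $H$ and a member of $\XX(H)$;
\item a leftward class with home $H$ and a member of $\YY(H)$;
\item a hinged class with home $A|B$ and a member of $\CC(B)$ if the former is rightward, or of $\CC(A)$ if it is leftward;
\item two hinged classes with the same home.
\end{itemize}
We claim that any two classes $T,T'$, with homes $H,H'$, are marked or linked.

Suppose first that $H$ is entirely to the left of $H'$. Then $T\in\XX(H')$ and $T'\in\YY(H)$. So the pair is marked unless $T$ is rightward and $T'$ is leftward. In that case $I_T\subseteq H\subseteq I_{T'}$ and $J_{T'}\subseteq H'\subseteq J_T$, so the pair is linked.

Otherwise we may assume that $H'\subseteq H$, that $T$ is plain if $H'=H$, and by symmetry that $T$ is rightward. Let $A:=H$ if $T$ is plain, and let $A$ be the left child of $H$ if $T$ is hinged. If $H'\not\subseteq A$, then $T$ is hinged and $H'$ lies in the right child of $H$, so the pair is marked. So assume that $H'\subseteq A$. If $T'$ is leftward, then the pair is marked, since $T\in\YY(A)\subseteq\YY(H')$. If $T'$ is rightward, then $I_{T'}\subseteq A\subseteq I_T$ and $J_T\subseteq A^>\subseteq J_{T'}$, so the pair is linked. This proves the claim.

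Thus $\binom k2-L$ is at most
$$\sum_{T\text{ rightward}}|\XX(H)|+\sum_{T\text{ leftward}}|\YY(H)|+\sum_{R=A|B}\Big(u_Rk_B+v_Rk_A+\tbinom{u_R+v_R}{2}\Big),$$
where $H$ is the home of $T$. Substituting this and the last column of the table into \eqref{parameters} gives
$$\tbinom n2\leq k(n-1)-\tbinom k2-W(P).$$
Finally, $\binom n2-k(n-1)+\binom k2=\binom{n-k}{2}$.
\end{proof}

It remains to bound $W(P)$ from below, which is a purely numerical task. Write $t^+:=\max\{t,0\}$. For an integer $r\geq0$, consider the sequence $r,r,r-1,r-2,\dots,1,0,0,\dots$, with terms
$$\alpha_0(r):=r\qquad\text{and}\qquad\alpha_j(r):=(r+1-j)^+\quad(j\geq1).$$
Let $\psi(r,m)$ be the sum of its first $m$ terms. Note that $\alpha_j(r)$ is nondecreasing in $r$ and nonincreasing in $j$, and lies between $(r-j)^+$ and $(r+1-j)^+$.

Call a block $R$ \emph{interior} if $R^<$ and $R^>$ are both nonempty. For the children of a block $R=A|B$, put
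$$r_A:=\min\{x_A,\,y_A+p_A\}-1\qquad\text{and}\qquad r_B:=\min\{x_B+p_B,\,y_B\}-1.$$
These numbers are nonnegative for interior blocks. By \eqref{xy},
\begin{equation}\label{r}
r_A=\min\{x_R,\,y_R+f_B-u_R\}-1\qquad\text{and}\qquad r_B=\min\{x_R+f_A-v_R,\,y_R\}-1.
\end{equation}

\begin{lemma}\label{interior}
Every interior block $R$ satisfies $W(R)\geq\psi(r_R,k_R)$. In particular, $W(R)\geq0$.
\end{lemma}

\begin{proof}
We use induction on $|R|$. If $|R|=1$, then $k_R=0$ and $W(R)=0$. Now let $R=A|B$. Both children are interior. Write $u,v,p$ for $u_R,v_R,p_R$, and put $s:=u+v$ and $r:=\min\{x_R,y_R\}-1\geq0$. We first show that
\begin{equation}\label{step}
W':=sr+\lambda_R+W(A)+W(B)\geq\psi(r,k_R-p).
\end{equation}

By symmetry, assume that $f_A-v\geq f_B-u$. Put $\sigma:=(u-f_B)^+$, so that $f_B\geq u-\sigma$. By \eqref{f}, $(f_A-v)+(f_B-u)\geq1$, and hence $f_A-v\geq\sigma+1$. Since $\binom t2=\frac12t(t-1)\geq0$ for every integer $t$,
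$$\lambda_R\geq u(u-\sigma-1)+v(v+\sigma)-\tbinom{u+v}{2}=\tbinom{u-v-\sigma}{2}-\tbinom{\sigma+1}{2}\geq-\tbinom{\sigma+1}{2}.$$
Lemma~\ref{hinges} gives $k_B=|B|-f_B\geq u-f_B$, so $k_B\geq\sigma$. Also $y_R\geq\sigma+1$, by \eqref{xy} and $y_A\geq1$. Hence \eqref{r} gives $r_A\geq r-\sigma$ and $r_B\geq\max\{r,\sigma\}$.

We claim that, for all $j\geq0$,
$$\alpha_{s+j}(r)\leq\alpha_j(r_A)\qquad\text{and}\qquad\alpha_{s+j}(r)+(\sigma-j)^+\leq\alpha_j(r_B).$$
If $\sigma=0$, this follows from monotonicity. If $\sigma>0$, then $s\geq\sigma+f_B\geq\sigma+1$, so $\alpha_{s+j}(r)\leq(r-\sigma-j)^+$. This is at most $(r_A-j)^+$, and adding $(\sigma-j)^+$ to it gives at most $(\max\{r,\sigma\}-j)^+\leq(r_B-j)^+$. The claim follows. As $k_R-p=s+k_A+k_B$ and $k_B\geq\sigma$,
\begin{align*}
\psi(r,k_R-p)&\leq sr+\sum_{0\leq j<k_A}\alpha_{s+j}(r)+\sum_{0\leq j<k_B}\alpha_{s+j}(r)\\
&\leq sr+\psi(r_A,k_A)+\psi(r_B,k_B)-\tbinom{\sigma+1}{2}.
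\end{align*}
By induction this is at most $W'$, which proves \eqref{step}.

Each hinged class with home $R$ has weight at least $r$, and each plain class with home $R$ has weight at least $r_R+1$. So $W(R)\geq W'+p(r_R+1)$. If $p=0$, then $r_R=r$ and we are done. If $p\geq1$, then $r\geq r_R-p$ gives $\alpha_p(r_R)\leq\alpha_0(r)+1$, and $\alpha_{p+j}(r_R)\leq\alpha_j(r)$ for $j\geq1$. Therefore
$$\psi(r_R,k_R)\leq pr_R+1+\psi(r,k_R-p)\leq p(r_R+1)+W'\leq W(R).\qedhere$$
\end{proof}

\begin{lemma}\label{spine}
Let $A_0\subsetneq A_1\subsetneq\dots\subsetneq A_m$ be the blocks other than $P$ that contain the leftmost point. Let $q$ be the number of indices $i$ with $f_{A_i}=\delta-1$. Then $-W(A_m)\leq m+q$.
\end{lemma}

\begin{proof}
Each of these blocks $R$ has $x_R=v_R=0$. So by \eqref{f} and \eqref{xy}, the quantity $y_R+p_R+f_R$ is the same for all of them and for $P$. Thus it equals $\delta$.

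Fix $i\geq1$ and write $R=A_i=A|B$, where $A=A_{i-1}$ and $B$ is interior. Put $u:=u_R$, $g:=f_B$ and $\sigma:=u-g$. Then $1\leq f_R\leq f_A-\sigma$ and $\lambda_R=u(g-1)-\binom u2$. Classes with home $R$ have weight $-1$ if hinged and $0$ if plain. Hence
$$c_i:=W(A_{i-1})-W(A_i)=u-\lambda_R-W(B).$$

If $\sigma<0$, then $\lambda_R\geq u^2-\binom u2\geq u$, so $c_i\leq0$ by Lemma~\ref{interior}. If $\sigma=0$, then $\lambda_R=\binom u2\geq u-1$, so $c_i\leq1$.

Suppose that $\sigma>0$. Then $\lambda_R=\binom g2-\binom{\sigma+1}{2}$, and $k_B\geq\sigma$ by Lemma~\ref{hinges}. By \eqref{xy}, $y_R-\sigma=y_A+p_A=\delta-f_A$, which is at least $1$. So \eqref{r} gives $r_B=\sigma+t$, where
$$t:=\min\{f_A-\sigma,\,\delta-f_A\}-1\geq0.$$
By Lemma~\ref{interior}, $W(B)\geq\psi(\sigma+t,\sigma)=\binom{\sigma+1}{2}+\sigma-1+\sigma t$. Hence
$$c_i\leq g-\tbinom g2+1-\sigma t\leq2-t.$$
So $c_i\leq2$, and equality requires $f_A=\delta-1$ or $f_A-\sigma=1$. In the second case $f_A\geq2$ and $f_R=1$.

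Let $\phi_i:=1$ if $f_{A_i}\geq2$, and $\phi_i:=0$ otherwise. Then $\phi_i>\phi_{i-1}$ is possible only when $\sigma<0$. The cases above show that $c_i+\phi_i-\phi_{i-1}$ is at most $2$, and is at most $1$ unless $f_{A_{i-1}}=\delta-1$. Sum over $i$, using $W(A_0)=\phi_0=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{decomp}]
We use induction on $|P|$, and may assume that $\delta\geq6$. The function $t(t-5)$ is increasing for $t\geq3$. So if $P$ is not critical, then the result follows by passing to a subset. Assume that $P$ is critical, and write $h:=h(P)$.

Let $R\neq P$ be a block containing the leftmost or the rightmost point, at depth $j$ in the tree, and suppose that $f_R=\delta-1$. Every class with an edge within $R$ belongs to $\CC(R)$, so $\delta(R)\geq\delta-1$. Also $h(R)\leq h-j$. By induction, $(\delta-1)(\delta-6)\leq2(h-j)$, that is,
$$\delta(\delta-5)\leq2h+2(\delta-3-j).$$
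So we are done unless every such block has depth less than $\delta-3$.

In the remaining case, apply Lemma~\ref{spine} and its mirror image to the two children of $P$. The two values of $m$ sum to at most $h$, and each value of $q$ is at most $\delta$. Since no class has home $P$, the values of $W$ on the two children sum to $W(P)$. Lemma~\ref{count} now gives $\binom\delta2\leq h+2\delta$, which is the desired inequality.
\end{proof}

\begin{proof}[Proof of Lower Bound in Theorem~\ref{max}]
We use the construction of Erd\H{o}s and Szekeres~\cite{ES}. Let $P_{i,j}$ be a single point if $i=0$ or $j=0$, and otherwise let $P_{i,j}:=P_{i-1,j}|P_{i,j-1}$. This union is realised by placing sufficiently small and flat affine copies of the two parts near $(0,0)$ and $(1,1)$. Then $|P_{i,j}|=\binom{i+j}{i}$, and every root-to-leaf path has at most $i$ left steps and at most $j$ right steps.

Take the least $i$ with $\binom{2i}{i}\geq n$, and let $P$ be an $n$-point subset of $P_{i,i}$. Then $h(P)\leq2i\leq\log_2n+O(\log\log n)$. By Theorem~\ref{decomp},
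$$\delta(P)\leq\sqrt{2h(P)}+5\leq\sqrt{2\log_2n}+O(1).\qedhere$$
\end{proof}

\section{Proof of Upper Bounds}\label{upper}

The argument here is that of Araujo et al.~\cite{ADHNU}. Suppose that $P$ contains $m$ points in convex position. By \eqref{convex}, the edges among them can be coloured with $m-\kappa(m)$ colours. Add the other points one at a time, giving a new colour to the new edges at each point. This shows that
$$\chi(D(P))\leq n-\kappa(m).$$
If $m=\binom{\kappa(n)+1}{2}$, then $\kappa(m)=\kappa(n)$. This gives the equality statement in Theorem~\ref{min}.

Holmsen, Mojarrad, Pach and Tardos~\cite{HMPT}, sharpening a theorem of Suk~\cite{Suk}, proved that $2^{m+O(\sqrt{m\log m})}$ points in general position always include $m$ points in convex position. So for every $P$ we may take $m\geq\log_2n-O(\sqrt{\log n\log\log n})$, and then
$$\kappa(m)\geq\sqrt{2m}-\tfrac32\geq\sqrt{2\log_2n}-O(\sqrt{\log\log n}).$$
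This completes the proof of Theorem~\ref{max}. Any better bound for the Erd\H{o}s--Szekeres problem, such as the one recently announced in \cite{HSS}, can be substituted here. The Erd\H{o}s--Szekeres conjecture, that $2^{m-2}+1$ points suffice, would give $d(n)=n-\sqrt{2\log_2n}+O(1)$.

\end{document}
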